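# A short proof of the Cohn–Zhao sphere packing bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wackenhuth proved the linear programming bound for sphere packings in hyperbolic space and other symmetric spaces, for auxiliary functions of Schwartz class. We give a short and complete proof. It shrinks the balls of an invariant random packing and integrates the auxiliary function against the covariance of the resulting random set. The function need only be continuous and integrable, so we obtain the conjecture of Cohn and Zhao under its original hypotheses.

## 1. The theorem

Let $X=G/K$ be a symmetric space of noncompact type, such as $\mathbb H^n$. Here $G$ is semisimple with finite center and $K$ is a maximal compact subgroup. Put $o=eK$, write $B_t(x)$ for the open ball of radius $t$ about $x$, and let $B_t=B_t(o)$. Normalize Haar measure on $G$ so that $g\mapsto go$ carries it to the volume on $X$. A function on $X$ is *radial* if it is $K$-invariant. We also regard it as a bi-$K$-invariant function on $G$.

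**The spherical transform.** We recall the standard definition ([H, Ch. IV, §3], [Wo, Ch. 8]). The radial integrable functions form a commutative Banach $*$-algebra $A\subset L^1(G)$ under convolution, with $h^*(g)=\overline{h(g^{-1})}$. Its characters, meaning its nonzero multiplicative linear functionals, are exactly the maps
$$
h\longmapsto \widehat h(\varphi)=\int_G h(g)\,\varphi(g^{-1})\,dg,
$$
where $\varphi$ is a bounded spherical function. Such a $\varphi$ is continuous and radial. It is *positive definite* if
$$
\int_G (u^**u)(g)\,\varphi(g^{-1})\,dg\ge 0\qquad\text{for all }u\in L^1(G).
$$
As in [CZ, W1, W2], the condition $\widehat f\ge0$ means that $\widehat f(\varphi)\ge 0$ for every positive definite spherical function $\varphi$. Note that $\widehat f(\mathbf 1)=\int_X f$.

**Density.** Fix $r>0$. Let $\Omega$ be the space of sets $P\subset X$ whose distinct points are at distance at least $2r$. In the Chabauty–Fell topology, $\Omega$ is compact and metrizable, and $G$ acts on it continuously. Put
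$$
U_t=U_t(P)=\bigcup_{p\in P}B_t(p).
$$
An *invariant random packing* is a $G$-invariant Borel probability measure $\mu$ on $\Omega$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation under $\mu$. Following Bowen and Radin [BR1, BR2], the density of $\mu$ and the optimal packing density are
$$
D(\mu)=\mathbb P(o\in U_r),\qquad \triangle_X(r)=\sup_\mu D(\mu).
$$

**Theorem.** *Let $f:X\to\mathbb R$ be radial, continuous and integrable. Suppose that*

1. *$f(x)\le 0$ whenever $d(o,x)\ge 2r$;*
2. *$\widehat f\ge 0$ and $\widehat f(\mathbf 1)>0$.*

*Then*
$$
\triangle_X(r)\le \operatorname{vol}(B_r)\,\frac{f(o)}{\widehat f(\mathbf 1)}.
$$

This contains the main theorem of [W1], in which $X$ is irreducible and $f$ is a Harish-Chandra $L^1$-Schwartz function, hence continuous and integrable.

In [W1] the optimal density is first defined as a supremum over individual "nice" packings. The theorem bounds their densities directly. If $P$ is nice, then by definition there is an invariant random packing $\mu$ such that
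$$
\frac1{\operatorname{vol}(B_R)}\int_{\{g\,:\,go\in B_R\}}\#(g^{-1}P\cap B_r)\,dg\longrightarrow D(\mu)\qquad(R\to\infty).
$$
The integrand is $1$ if $go\in U_r(P)$ and $0$ otherwise. So the left side is the fraction of $B_R$ covered by the packing, and $P$ has density $D(\mu)$.

## 2. Previous results and what is new

The linear programming method is due to Delsarte [D], and the Euclidean bound to Cohn and Elkies [CE]. Cohn and Zhao [CZ, §3.2] gave a direct Euclidean proof. It relies on large balls having negligible boundary, which fails in $\mathbb H^n$.

Building on unpublished work of Cohn, Lurie and Sarnak, Cohn and Zhao also proved the bound for periodic packings of $\mathbb H^n$. They conjectured it for $\triangle_{\mathbb H^n}(r)$ and all continuous integrable $f$ [CZ, §5]. The case $n=2$ follows from Bowen's periodic approximation theorem [B].

Wackenhuth proved the bound for Schwartz functions, in all dimensions and for a large class of homogeneous spaces. The proof is sketched in [W1] and given in full in [W2]. It is the only previous proof in this generality that I know of. It uses four ingredients (see [W2, §1.6 and §2]):

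- the autocorrelation measures of a point process, with their positive definiteness and summation formula, due to Björklund and Byléhn [BB];
- the Plancherel–Godement theorem for positive definite measures and distributions;
- a spherical Bochner–Schwartz theorem, to extend the resulting identity to a Schwartz space;
- an approximation of $f$ by compactly supported functions with the same sign behavior, since the extended distribution need not be given by integration.

The recent Euclidean argument of Cohen, Cohn and Viazovska [CCV, §2 and §4.1] likewise uses covariance measures and the Bochner–Schwartz theorem.

**What is new.** The proof below uses none of these four ingredients. It replaces the set of centers by the union $U_\varepsilon$ of small balls about them. The covariance of this random set is a bounded function, so it can be integrated against any $f\in L^1$, and $f$ never has to be approximated. The only limit is taken in an inequality between real numbers. This also removes the Schwartz hypothesis. To my knowledge, the conjecture had not previously been proved in all dimensions for continuous integrable $f$.

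**What is borrowed.** The outline is classical [D, KL]: subtract the mean, use positivity, and discard the off-diagonal terms. Applying it to invariant random packings is Wackenhuth's idea. Correlation functions of measurable sets appear in the linear programming bounds of Oliveira and Vallentin [OV]. The lemma below is a standard consequence of the Bochner–Godement theorem, but we prove it directly.

## 3. The proof

We use the commutative Gelfand–Naimark theorem [F, Ch. 1] in the following form. An element $T$ of a commutative $C^*$-algebra of operators is a positive operator if and only if $\chi(T)\ge0$ for every character $\chi$ of the algebra.

**Lemma.** *Let $f\in A$ satisfy $\widehat f\ge0$. For every strongly continuous unitary representation $\pi$ of $G$ and every vector $\xi$,*
$$
\int_G f(g)\,\langle\pi(g)\xi,\xi\rangle\,dg\ge0 .
$$

*Proof.* The map $u\mapsto\pi(u)=\int_G u(g)\pi(g)\,dg$ is a $*$-homomorphism on $L^1(G)$. So the norm closure of $\pi(A)$ is a commutative $C^*$-algebra. It suffices to show that $\chi(\pi(f))\ge0$ for each of its characters $\chi$.

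Since $\chi\circ\pi$ is a character of $A$, there is a bounded spherical function $\varphi$ with $\chi(\pi(h))=\widehat h(\varphi)$ for all $h\in A$. Given $u\in L^1(G)$, let $h\in A$ be the average of $u^**u$ over left and right translations by $K$. With $Q=\int_K\pi(k)\,dk=Q^*$, the operator $\pi(h)=Q\,\pi(u)^*\pi(u)\,Q$ is positive. As $\varphi$ is bi-$K$-invariant,
$$
\int_G(u^**u)(g)\,\varphi(g^{-1})\,dg=\widehat h(\varphi)=\chi(\pi(h))\ge0 .
$$
Thus $\varphi$ is positive definite, and so $\chi(\pi(f))=\widehat f(\varphi)\ge0$. ∎

*Proof of the Theorem.* Let $\mu$ be an invariant random packing. An open ball of radius at most $r$ contains at most one point of $P$. So $E\mapsto\mathbb E\,\#(P\cap E)$ is a locally finite invariant measure on $X$. By uniqueness of invariant measure [F, Ch. 2], it equals $\rho\operatorname{vol}$ for some $\rho\ge0$. Hence
$$
\mathbb P(x\in U_t)=\mathbb E\,\#(P\cap B_t(x))=\rho\operatorname{vol}(B_t)\qquad(x\in X,\ 0<t\le r).\tag{1}
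$$
In particular $D(\mu)=\rho\operatorname{vol}(B_r)$, and we must show that $\rho\widehat f(\mathbf 1)\le f(o)$.

Fix $\delta>0$. By continuity and hypothesis 1, the set $\{f\ge\delta\}$ is a compact subset of the open ball $B_{2r}$. We can therefore choose $\varepsilon\in(0,r)$ so that
$$
f\le f(o)+\delta\ \text{ on }B_{2\varepsilon},\qquad f\le\delta\ \text{ outside }B_{2r-2\varepsilon}.\tag{2}
$$
Put $U=U_\varepsilon(P)$ and $v=\operatorname{vol}(B_\varepsilon)$.

**Step 1: a lower bound on average.** Let $G$ act on $L^2(\mu)$ by $(\pi(g)\xi)(P)=\xi(g^{-1}P)$. This representation is unitary because $\mu$ is invariant, and strongly continuous because $C(\Omega)$ is dense. Take $\xi=1_{\{o\in U\}}-\rho v$. Then $\pi(g)\xi=1_{\{go\in U\}}-\rho v$, so (1) gives
$$
\langle\pi(g)\xi,\xi\rangle=\mathbb P(o\in U,\ go\in U)-(\rho v)^2 .
$$
By the Lemma,
$$
(\rho v)^2\,\widehat f(\mathbf 1)\ \le\ \int_X f(x)\,\mathbb P(o\in U,\ x\in U)\,dx\ =\ \mathbb E\Big[1_{\{o\in U\}}\int_U f\Big].\tag{3}
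$$
The equality is Fubini's theorem. It applies because $f$ is integrable and $\{(x,P):x\in U_\varepsilon(P)\}$ is open, hence measurable.

**Step 2: an upper bound for each packing.** Suppose $o\in U$, say $o\in B_\varepsilon(p)$ with $p\in P$. Split $\int_U f$ over the disjoint balls $B_\varepsilon(q)$, $q\in P$.

- The ball about $p$ lies in $B_{2\varepsilon}$. By (2) it contributes at most $v(f(o)+\delta)$.
- A ball about $q\ne p$ lies outside $B_{2r-2\varepsilon}$, because $d(p,q)\ge2r$. By (2) it contributes at most $v\delta$.
- A ball about $q\notin B_{3r}$ lies outside $B_{2r}$. By hypothesis 1 it contributes at most $0$.

The balls of radius $r$ about the points of $P\cap B_{3r}$ are disjoint and lie in $B_{4r}$. So there are at most $N=\operatorname{vol}(B_{4r})/\operatorname{vol}(B_r)$ such points, including $p$. Therefore
$$
\int_U f\le v\,\big(f(o)+N\delta\big)\qquad\text{whenever }o\in U.\tag{4}
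$$

**Step 3: comparison.** Since $\mathbb P(o\in U)=\rho v$, inequalities (3) and (4) give
$$
\rho^2v^2\,\widehat f(\mathbf 1)\le\rho v^2\,\big(f(o)+N\delta\big).
$$
If $\rho>0$, divide by $\rho v^2$ and let $\delta\to0$. As $N$ depends only on $X$ and $r$, we obtain $\rho\widehat f(\mathbf 1)\le f(o)$.

If $\rho=0$, we need only that $f(o)\ge0$. The Lemma, applied to the vector $1_{B_t}\in L^2(X)$, gives $\int_X f(x)\operatorname{vol}(B_t(x)\cap B_t)\,dx\ge0$ for every $t>0$. The weight is nonnegative, positive on $B_t$, and zero outside $B_{2t}$. So $f(o)<0$ would give a contradiction for small $t$. ∎

**Remark.** The proof uses no structure theory of $G$. It applies word for word whenever $G$ is a locally compact second countable group, $K$ is a compact subgroup with $A$ commutative (a Gelfand pair), and $d$ is a proper invariant metric inducing the topology of $G/K$. It therefore also bounds the density of invariant random packings in the other spaces treated in [W2], including Euclidean spaces, compact symmetric spaces and Heisenberg groups.

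## References

[B] L. Bowen, Periodicity and circle packings of the hyperbolic plane, *Geom. Dedicata* 102 (2003), 213–236.

[BB] M. Björklund and M. Byléhn, Hyperuniformity of random measures on Euclidean and hyperbolic spaces, arXiv:2405.12737.

[BR1] L. Bowen and C. Radin, Densest packing of equal spheres in hyperbolic space, *Discrete Comput. Geom.* 29 (2003), 23–39.

[BR2] L. Bowen and C. Radin, Optimally dense packings of hyperbolic space, *Geom. Dedicata* 104 (2004), 37–59.

[CCV] A. Cohen, H. Cohn and M. Viazovska, The stealthiest particle configurations in 8 and 24 dimensions, arXiv:2609.03121.

[CE] H. Cohn and N. Elkies, New upper bounds on sphere packings I, *Ann. of Math.* 157 (2003), 689–714.

[CZ] H. Cohn and Y. Zhao, Sphere packing bounds via spherical codes, *Duke Math. J.* 163 (2014), 1965–2002.

[D] P. Delsarte, Bounds for unrestricted codes, by linear programming, *Philips Res. Rep.* 27 (1972), 272–289.

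[F] G. B. Folland, *A Course in Abstract Harmonic Analysis*, CRC Press, 1995.

[H] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[KL] G. A. Kabatiansky and V. I. Levenshtein, Bounds for packings on a sphere and in space, *Problems Inform. Transmission* 14 (1978), 1–17.

[OV] F. M. de Oliveira Filho and F. Vallentin, Fourier analysis, linear programming, and densities of distance avoiding sets in $\mathbb R^n$, *J. Eur. Math. Soc.* 12 (2010), 1417–1428.

[W1] M. Wackenhuth, Bounds on hyperbolic sphere packings: on a conjecture by Cohn and Zhao, *C. R. Math.* 364 (2026), 237–242; arXiv:2411.07139.

[W2] M. Wackenhuth, Linear programming bounds in homogeneous spaces, I: Optimal packing density, arXiv:2505.23572.

[Wo] J. A. Wolf, *Harmonic Analysis on Commutative Spaces*, American Mathematical Society, 2007.
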